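\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}^2}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
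\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Consistent splitting GSAV schemes for the Navier-Stokes equations:\\ stability of BDF2 and BDF3, and error estimates of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-discrete consistent splitting schemes for the Navier-Stokes equations with no-slip conditions on a $C^3$ domain. For the Stokes equations we prove that the classical scheme, which combines BDF$k$ with $k$-th order extrapolation of the pressure, is stable if and only if $k\le3$. In particular, the second-order scheme of Guermond and Shen is unconditionally stable. We also show that a damped version of the scheme is stable for every order $k$, at the same cost in Poisson type solves. For all these stable schemes, with or without a generalized scalar auxiliary variable (GSAV), we obtain errors of order $k$ in $\ell^\infty(H^2)$ for the velocity and in $\ell^\infty(H^1)$ for the pressure. These estimates hold in two and three dimensions, on every time interval on which the exact solution is smooth.
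\end{abstract}

\section{Introduction}
This paper deals with time discretizations of the incompressible Navier-Stokes equations
\begin{subequations}\label{NS}
\begin{align}
\partial_t\bu+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p&=\bff &&\text{in }\Omega\times(0,T],\\
\dv\bu&=0&&\text{in }\Omega\times(0,T],\\
\bu&=\mathbf 0&&\text{on }\Gamma\times(0,T].
\end{align}
\end{subequations}
Here $\nu>0$, and $\Omega\subset\mathbb R^d$, $d=2,3$, is a bounded connected domain whose boundary $\Gamma$ is of class $C^3$.

Consistent splitting schemes \cite{GS03,JL04} extrapolate the pressure in the momentum equation and then recover it from a Poisson problem. Unlike projection methods, they show no loss of order in strong norms; see the survey \cite{GMS06}. They are hard to analyse, because the extrapolated pressure is as stiff as the viscous term.

For the first-order scheme, Liu, Liu and Pego \cite{LLP07,LLP09} proved stability and local in time error estimates by means of a commutator inequality. Li and Shen \cite{LS23} combined this inequality with the GSAV approach of \cite{HS22,WHS22}. They obtained first-order velocity errors in $\ell^\infty(H^1)\cap\ell^2(H^2)$, together with pressure estimates, globally in time for $d=2$ and locally in time for $d=3$.

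The commutator inequality bounds the viscous part of the pressure gradient by about $\nu\|\Delta\bu\|/\sqrt2$. This is too weak for the extrapolation $2p^{n-1}-p^{n-2}$. Huang and Shen therefore changed the scheme, expanding at a later time level. They treated order two in \cite{HS23}, and in \cite{HS26} orders two, three and four, with expansions at $t^{n+3}$, $t^{n+6}$, $t^{n+9}$. The estimates of \cite{HS26} are global in time for $d=2,3$, and as far as we know they are the best available. The stability of the classical BDF2 scheme of \cite{GS03} has remained open; see \cite{SMW26} for a recent statement of the problem. For third-order pressure extrapolation, computations have shown both stable \cite{LLP10} and unstable \cite{HS26} behaviour.

In another direction, Rosales, Seibold, Shirokoff and Zhou \cite{RSSZ17} introduced implicit-explicit multistep formulas with a damping parameter, listed up to order five. They were applied to Stokes flow in a channel in \cite{SSZ19}. We use this family, which contains the BDF formulas. Our results are as follows.
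\begin{itemize}
\item The classical BDF2 and BDF3 consistent splitting schemes for the Stokes equations are stable for every time step (Theorem \ref{thm:stab}). The BDF2 scheme also satisfies the $\ell^\infty(H^1)\cap\ell^2(H^2)$ estimate that was known for the first-order and the shifted schemes.
\item This is sharp. For $k\ge4$ the classical scheme is unstable on every $C^3$ domain and for every time step. For $k=3$ the $\ell^\infty(H^1)\cap\ell^2(H^2)$ estimate is false (Theorem \ref{thm:sharp}).
\item For every $k$, all sufficiently damped schemes of order $k$ are stable (Lemma \ref{lem:adm} and Theorem \ref{thm:stab}).
\item Applied to \eqref{NS}, all these stable schemes converge with order $k$, globally in time for $d=2,3$. The norms are $\ell^\infty(H^2)$ for the velocity and $\ell^\infty(H^1)$ for the pressure (Theorem \ref{thm:main}).
\end{itemize}
The main new idea is to test the momentum equation with the Laplacian of the \emph{tangential part} of the velocity. Up to lower-order terms, the pressure term then becomes a Hermitian form in the pressure alone. It no longer has to be bounded by the Cauchy-Schwarz inequality, and stability reduces to a scalar condition on the coefficients of the scheme.

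Section 2 collects properties of the Stokes pressure. Section 3 describes the schemes and determines their stability. Section 4 contains the error analysis, and Section 5 some concluding remarks.

\section{Preliminaries}
We write $(\cdot,\cdot)$ and $\|\cdot\|=\|\cdot\|_0$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_j$ for the norm of $H^j(\Omega)$, and $\|\cdot\|_\Gamma$ for that of $L^2(\Gamma)$. Spaces are complexified when needed. The constants $C,c>0$ never depend on the time step. On $\bX=\mathbf H^2(\Omega)\cap\mathbf H_0^1(\Omega)$ we have $\|\bv\|_2\le C\|\Delta\bv\|$. We set $\cN(\bv)=(\bv\cdot\nabla)\bv$. By the Sobolev inequalities,
\begin{equation}\label{prod}
\|(\bv\cdot\nabla)\bw\|\le C\min\{\|\bv\|_2\|\bw\|_1,\ \|\bv\|_1\|\bw\|_2\}.
\end{equation}
For a sequence $z=(z^n)$ we define the variation norms
\[
[z]_{j,M}=\|z^0\|_j+\sum_{n=1}^M\|z^n-z^{n-1}\|_j ,
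\]
and we write $[z]_M$ if the sequence is scalar.

Let $Q$ be the orthogonal projector of $\bL(\Omega)$ onto $\nabla H^1(\Omega)$, and let $P=I-Q$. The gradient of the Stokes pressure of $\bu\in\bX$ is
\[
B\bu=Q(\Delta\bu-\nabla\dv\bu)=-Q\,\nabla\times\nabla\times\bu .
\]
It belongs to the closed subspace $\cG=\{\nabla q:\ q\in H^1(\Omega),\ \Delta q=0\}$ of $\bL$.

Let $y=\operatorname{dist}(x,\Gamma)$. Fix $y_0>0$ such that $\bn=-\nabla y$ is $C^2$ on $\{y\le 2y_0\}$. Take a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,y_0/2]$ and $\chi=0$ on $[y_0,\infty)$, and set
\[
\Pi=\chi(y)(I-\bn\bn^{T}).
\]
The operator $[\Delta,\Pi]=\Delta\Pi-\Pi\Delta$ is of first order, so $\|[\Delta,\Pi]\bu\|\le C\|\nabla\bu\|$ on $\bX$.

The representation of the Stokes pressure through $\Pi\bu$, and the comparison of the normal and tangential parts of a harmonic gradient, go back to \cite{LLP07}. We need them with sharp remainders, so we give proofs.

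\begin{lemma}\label{lem:tan}
Let $\bu\in\bX$, $\bv=\Pi\bu$ and $\bg\in\cG$. Then
\begin{equation}\label{tan}
(\Delta\bv,\bg)=(B\bu,\bg),\qquad |(\Delta\bv,\Pi\bg)-(B\bu,\bg)|\le C\|\nabla\bv\|\|\bg\|.
\end{equation}
In particular $\|B\bu\|\le\|\Delta\bv\|$.
\end{lemma}
\begin{proof}
Let $\bw=\bu-\bv$. On $\Gamma$ we have $\nabla\bw=(\bn\cdot\partial_\bn\bu)\bn\bn^T$, which is symmetric. So the antisymmetric matrix $(\partial_jw_i-\partial_iw_j)$ has entries in $H^1_0$. Its divergence $\Delta\bw-\nabla\dv\bw$ is therefore orthogonal to all gradients, and $B\bu=B\bv$. Moreover $\dv\bv=\bn\cdot\partial_\bn\bv=0$ on $\Gamma$, so $(\nabla\dv\bv,\bg)=0$. This gives the identity.

The field $(I-\Pi)\bv=\chi(1-\chi)(I-\bn\bn^T)\bu$ has compact support in $\Omega$, so its Laplacian is orthogonal to $\bg$. Hence $((I-\Pi)\Delta\bv,\bg)=([\Delta,\Pi]\bv,\bg)$, and the inequality follows.
\end{proof}

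\begin{lemma}\label{lem:harm}
Let $\bg\in\cG$ and $\bu\in\bX$, let $\varphi\ge0$ be a bounded function on $[0,\infty)$, and let $\rho=\min\{y,h\}$ with $h>0$. Then, with $C$ depending only on $\Omega$ and $\chi$,
\begin{align}
\Big|\int_\Omega\varphi(y)\big(2|\Pi\bg|^2-|\bg|^2\big)\Big|&\le C\|\varphi\|_\infty\|y^{1/2}\bg\|^2,\label{rellich}\\
\|y^{1/2}B\bu\|^2&\le C\|\nabla(\Pi\bu)\|\|\Delta(\Pi\bu)\|,\label{weighted}\\
\|\rho^2\nabla\bg\|&\le4\|\rho\bg\|.\label{cacc}
\end{align}
\end{lemma}
\begin{proof}
We may assume that all fields are real. Take $\bZ\in C^1(\overline\Omega)^d$ equal to $\bn$ on $\{y\le y_0\}$. Integrating the Rellich identity
\[
\dv\big(|\bg|^2\bZ-2(\bZ\cdot\bg)\bg\big)=|\bg|^2\dv\bZ-2\bg\cdot(\nabla\bZ)\bg
\]
over $\{y>t\}$ gives
\begin{equation}\label{level}
\Big|\int_{\{y=t\}}\big(|\bg|^2-2|\bn\cdot\bg|^2\big)\Big|\le C\int_{\{y>t\}}|\bg|^2,\qquad0<t<y_0.
\end{equation}
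We have $2|\Pi\bg|^2-|\bg|^2=\chi^2(|\bg|^2-2|\bn\cdot\bg|^2)-(1-\chi^2)|\bg|^2$ and $1-\chi^2\le Cy$. So \eqref{rellich} follows on multiplying \eqref{level} by $\varphi(t)\chi(t)^2$ and integrating in $t$.

Next write $B\bu=\nabla p$ with $\int_\Gamma p=0$, and put $\bv=\Pi\bu$. Let $q\in H^2(\Omega)$ be harmonic with $\partial_\bn q=p$ on $\Gamma$, so that $\|\nabla q\|\le C\|p\|_\Gamma$. Since $\nabla q\in\mathbf H^1$, \eqref{level} holds for $\nabla q$ with $t=0$, and gives $\|\nabla q\|_\Gamma\le C\|p\|_\Gamma$. By \eqref{tan} and Green's formula,
\[
\|p\|_\Gamma^2=(\nabla p,\nabla q)=(\Delta\bv,\nabla q)=\int_\Gamma\partial_\bn\bv\cdot\nabla q\le C\|\partial_\bn\bv\|_\Gamma\|p\|_\Gamma .
\]
The trace inequality now yields $\|p\|_\Gamma^2\le C\|\nabla\bv\|\|\Delta\bv\|$. Let $-\Delta\vartheta=1$ in $\Omega$ and $\vartheta=0$ on $\Gamma$. Then $\vartheta\in C^2(\overline\Omega)$, and $\vartheta\ge cy$ by Hopf's lemma. Testing $\Delta p=0$ with $\vartheta p$ gives
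\[
2\int_\Omega\vartheta|\nabla p|^2=-\|p\|^2-\int_\Gamma p^2\partial_\bn\vartheta\le C\|p\|_\Gamma^2 ,
\]
which proves \eqref{weighted}. For \eqref{cacc}, test $\Delta\bg=0$ with $(\rho-\epsilon)_+^4\bg$ and let $\epsilon\to0$.
\end{proof}

The next lemma is an exact form of the commutator inequality, which identifies its defect.

\begin{lemma}\label{lem:key}
For $\bu\in\bX$ let $\bv=\Pi\bu$, $\bg=B\bu$ and $\bW=\Delta\bv-2\Pi\bg$. Then
\[
\big|(\Pi\bg,\Delta\bv)-\|\bg\|^2\big|+\big|\|\Delta\bv\|^2-\|\bW\|^2-2\|\bg\|^2\big|\le C\|\nabla\bv\|\|\Delta\bv\|.
\]
\end{lemma}
\begin{proof}
The first term is bounded by Lemma \ref{lem:tan}. By \eqref{rellich} and \eqref{weighted}, $2\|\Pi\bg\|^2=\|\bg\|^2+O(\|\nabla\bv\|\|\Delta\bv\|)$. Insert both facts in $\|\bW\|^2=\|\Delta\bv\|^2-4\re(\Pi\bg,\Delta\bv)+4\|\Pi\bg\|^2$.
\end{proof}

\section{The consistent splitting GSAV schemes and their stability}
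\subsection{The schemes}
Let $\tau=T/N$, $t^n=n\tau$ and $\bff^n=\bff(t^n)$. Given an order $k\ge1$ and a parameter $a\in[0,1)$, put
\[
\omega(\zeta)=\frac{1-\zeta}{1-a\zeta},\qquad\delta(\zeta)=\sum_{j=1}^k\frac{1-a^j}{j}\,\omega^j,\qquad\gamma(\zeta)=1-\omega^k,
\]
and define the following polynomials of degree at most $k$:
\[
\beta=(1-a\zeta)^k,\qquad\alpha=\beta\delta,\qquad\mu=\beta\gamma=\beta-(1-\zeta)^k .
\]
These are the formulas of \cite{RSSZ17}, whose parameter is $1-a$. Since $-\log\zeta=\sum_{j\ge1}(1-a^j)\omega^j/j$ near $\zeta=1$, we have
\begin{equation}\label{order}
\alpha(e^{-x})-x\beta(e^{-x})=O(x^{k+1}),\qquad x\to0.
\end{equation}
A polynomial acts on sequences by the backward shift, for example $\alpha z^n=\sum_j\alpha_jz^{n-j}$. Note that $\alpha_0>0$, $\beta_0=1$ and $\mu_0=0$.

Let $H(\bv)=\frac12\|\bv\|^2+K_0$ with $K_0>0$. For $n\ge k$ we find $\tu^n\in\bX$, $R^n$, $\bu^n$ and $p^n$ from
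\begin{align}
&\tau^{-1}\alpha\tu^n-\nu\beta\Delta\tu^n+\mu\big(\nabla p^n+\cN(\bu^n)\big)=\beta\bff^n,\label{s1}\\
&\frac{R^n-R^{n-1}}{\tau}=-R^nD^n,\qquad D^n=\frac{\nu\|\nabla\tu^n\|^2-(\bff^n,\tu^n)}{H(\tu^n)},\label{s2}\\
&\xi^n=R^n/H(\tu^n),\qquad\eta^n=1-(1-\xi^n)^{k+1},\qquad\bu^n=\eta^n\tu^n,\label{s3}\\
&(\nabla p^n,\nabla q)=(\bff^n-\cN(\bu^n)-\nu\nabla\times\nabla\times\tu^n,\nabla q)\qquad\forall q\in H^1(\Omega).\label{s4}
\end{align}
For $0\le j<k$ the values $\bu^j=\tu^j\in\bX$ are given. We set $R^j=H(\tu^j)$ and $\xi^j=\eta^j=1$, and take $p^j$ from \eqref{s4}. The scheme \emph{without GSAV} is obtained by dropping \eqref{s2} and setting $\eta^n=1$.

Because $\mu_0=0$, a step consists of $d+1$ scalar Poisson type problems. The pair $(k,a)=(1,0)$ gives the scheme of \cite{LS23}. In general, $a=0$ gives the classical scheme: BDF$k$ with $k$-th order extrapolation. For $k=2$, \eqref{s1} then reads
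\[
\frac{3\tu^n-4\tu^{n-1}+\tu^{n-2}}{2\tau}-\nu\Delta\tu^n+\nabla(2p^{n-1}-p^{n-2})+2\cN(\bu^{n-1})-\cN(\bu^{n-2})=\bff^n .
\]

As in \cite{WHS22}, the rescaling keeps $\|\bu^n\|$ bounded for every $\tau$. Indeed, suppose $K_0\ge2T^2\max_t\|\bff\|^2$. Then $1+\tau D^n\ge1-\tau/(2T)$, so $0<R^n\le eR^{k-1}$ and $\|\bu^n\|\le C\xi^n\|\tu^n\|\le CR^n$. The error analysis will not use this bound.

\subsection{Admissible parameters}
\begin{definition}
The pair $(k,a)$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] The function $\delta(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$. The zeros of $2-\gamma$ in $|\zeta|\le1$ are simple and lie on $|\zeta|=1$.
\item[(A2)] There is $c>0$ such that, for $|\zeta|<1$ and $x_1,x_2,x_3\ge0$,
\[
|\delta x_1+x_2+(2-\gamma)x_3|\ge c\big(|\delta|x_1+x_2+|2-\gamma|x_3\big).
\]
\end{itemize}
It is \emph{strictly admissible} if, in addition, $2-\gamma$ has no zero in $|\zeta|\le1$.
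\end{definition}

\begin{lemma}\label{lem:adm}
The pairs $(1,0)$ and $(2,0)$ are strictly admissible, and $(3,0)$ is admissible. For each $k\ge1$ there is $a_k<1$ such that $(k,a)$ is strictly admissible for all $a\in[a_k,1)$.
\end{lemma}
\begin{proof}
Let $a=0$ and $k\le3$, so that $\omega=1-\zeta$. For $0<|\omega|$ and $|\zeta|\le1$ we have $\re\omega\ge0$ and $\re(1/\omega)\ge\frac12$. We also have $\re\omega^2\ge-\frac12$, because $\re\omega^2$ is harmonic and equals $\frac12|\omega|^4-|\omega|^2$ on $|\zeta|=1$.

For $k=1,2,3$ the quotient $\delta/\omega$ equals $1$, $1+\omega/2$ and $1+\omega/2+\omega^2/3$, so its real part is at least $5/6$. The function $2-\gamma=1+\omega^k$ equals $2-\zeta$, $2-2\zeta+\zeta^2$ and $(2-\zeta)(1-\zeta+\zeta^2)$. This proves the assertions about zeros.

For $|\zeta|<1$, divide $\delta$, $1$ and $2-\gamma$ by $\omega$. The quotients $\delta/\omega$, $1/\omega$ and $1/\omega+\omega^{k-1}$ have positive real parts. Let $\theta_1,\theta_2,\theta_3\in(-\frac\pi2,\frac\pi2)$ be their arguments. For a fixed small $\epsilon>0$ we have $|\theta_1|\le\frac\pi2-\epsilon$. If $|\omega|\ge\frac12$, then also $|\theta_2|\le\frac\pi2-\epsilon$. If $|\omega|\le\frac12$, then $|\theta_3-\theta_2|=|\arg(1+\omega^k)|\le\frac\pi6$. In both cases the three numbers lie in a sector of opening $\pi-\epsilon$. So (A2) holds with $c=\sin(\epsilon/2)$.

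Now let $k$ be arbitrary. The map $\omega$ sends $|\zeta|\le1$ onto the closed disc $\mathbb D_a$ with diameter $[0,2/(1+a)]$. Write $\delta=(1-a)\omega q_a(\omega)$. As $a\to1$, the disc $\mathbb D_a$ shrinks to $\mathbb D_1=\{|\omega|^2\le\re\omega\}$, and $q_a$ tends to $q_1=1+\omega+\dots+\omega^{k-1}$. On $\mathbb D_1$ we have $|\omega|<1$ unless $\omega=1$, so neither $q_1$ nor $1+\omega^k$ vanishes there. Hence, for $a$ close to $1$, neither $q_a$ nor $1+\omega^k$ vanishes on $\mathbb D_a$.

Suppose that (A2) fails along a sequence $a_l\to1$. Then there are $\omega_l\in\mathbb D_{a_l}\setminus\{0\}$ at which the convex hull of $\delta/|\delta|$, $1$ and $(2-\gamma)/|2-\gamma|$ is within $1/l$ of the origin. Along a subsequence, $\omega_l\to\omega\in\mathbb D_1$ and $\omega_l/|\omega_l|\to b$ with $|b|=1$ and $\re b\ge0$. In the limit, $0$ lies in the convex hull of $bq_1(\omega)$, $1$ and $1+\omega^k$.

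This is clearly impossible if $\omega=0$ or $\omega=1$. Otherwise $b=\omega/|\omega|$, and the three numbers have the arguments
\[
\arg\frac{\omega}{1-\omega}+\arg(1-\omega^k),\qquad0,\qquad\arg(1+\omega^k).
\]
Here $\re\frac\omega{1-\omega}\ge0$, while $1\pm\omega^k$ and $(1-\omega^k)/(1+\omega^k)$ have positive real parts. So any two of these arguments differ by less than $\pi$. The three numbers then lie in an open half-plane through the origin, a contradiction.
\end{proof}

\subsection{Stability for the Stokes equations}
Drop the convection term, set $\eta^n=1$ and eliminate the pressure. The scheme becomes
\begin{equation}\label{stokes}
\tau^{-1}\alpha\bu^n-\nu\beta\Delta\bu^n+\nu\mu B\bu^n=\bF^n,\qquad\bu^n\in\bX,\quad n\ge k .
\end{equation}
We put $\bF^n=0$ for $n<k$.

\begin{theorem}\label{thm:stab}
Let $(k,a)$ be admissible. There are $C$ and $\sigma$, depending only on $\Omega,\nu,k,a$, such that for all $\tau>0$ and $M\ge k$ the solution of \eqref{stokes} satisfies
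\begin{align}
\|\bu^M\|_2&\le Ce^{\sigma t^M}\Big(\max_{j<k}\|\bu^j\|_2+[\bF]_{0,M}\Big),\label{st1}\\
[\bu]_{1,M}&\le Ce^{\sigma t^M}\Big(\max_{j<k}\|\bu^j\|_2+\sum_{n=k}^M\Big(\frac\tau{M-n+1}\Big)^{1/2}[\bF]_{0,n}\Big).\label{st2}
\end{align}
If $(k,a)$ is strictly admissible, then also
\begin{equation}\label{st3}
\|\bu^M\|_1^2+\tau\sum_{n=0}^M\|\bu^n\|_2^2\le Ce^{\sigma t^M}\Big(\max_{j<k}\big(\|\bu^j\|_1^2+\tau\|\bu^j\|_2^2\big)+\tau\sum_{n=k}^M\|\bF^n\|^2\Big).
\end{equation}
\end{theorem}

In the rest of this section we take $\nu=1$, which amounts to replacing $\tau$ by $\nu\tau$. We use generating functions, as in \cite{Lub91}. Set
\[
s=\delta(\zeta)/\tau,\qquad\kappa=|2-\gamma(\zeta)|,\qquad m=|1-\zeta|\kappa,\qquad\cA(\zeta)=s-\Delta+\gamma(\zeta)B:\ \bX\to\bL .
\]
On the unit disc $\gamma$ is bounded. By (A1), $|\delta|$ is comparable to $|1-\zeta|$, and $m$ is comparable to the distance from $\zeta$ to a finite subset of the unit circle.

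\begin{lemma}\label{lem:res}
Let $(k,a)$ be admissible. There are $C$ and $\sigma_1>0$ such that, for all $\tau>0$ and $|\zeta|\le e^{-\sigma_1\tau}$, the operator $\cA(\zeta)$ is invertible and $\bu=\cA(\zeta)^{-1}\bff$ satisfies
\begin{equation}\label{res}
\kappa\big(|s|\|\bu\|+\|\bu\|_2\big)+(\kappa|s|)^{1/2}\|\nabla\bu\|\le C\|\bff\|.
\end{equation}
\end{lemma}
\begin{proof}
The operator $\cA(0)=\alpha_0/\tau-\Delta$ is invertible. By the method of continuity, it suffices to prove \eqref{res} for $\bu\in\bX$ and $\bff=\cA(\zeta)\bu$. Let $\bv,\bg,\bW$ be as in Lemma \ref{lem:key}. By (A2), $|s+\lambda|\ge c(|s|+\lambda)$ for $\lambda\ge0$. The spectral theorem for the Dirichlet Laplacian therefore gives
\begin{equation}\label{heat}
|s|\|\bu\|+\|\bu\|_2\le C\|\bff-\gamma\bg\|.
\end{equation}

\noindent{\bf Step 1: the tangential part.} Multiplying the equation by $\Pi$ gives
\[
s\bv-\Delta\bv+\gamma\Pi\bg=\Pi\bff-[\Delta,\Pi]\bu .
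\]
We take the inner product with $-\Delta\bv$ and apply Lemma \ref{lem:key}:
\begin{equation}\label{main-id}
\Big|s\|\nabla\bv\|^2+\|\bW\|^2+(2-\gamma)\|\bg\|^2\Big|\le C\big(\|\bff\|+\|\nabla\bu\|\big)\|\Delta\bv\|.
\end{equation}
Let $\cE=|s|\|\nabla\bv\|^2+\|\bW\|^2+\kappa\|\bg\|^2$. By (A2) the left side of \eqref{main-id} is at least $c\cE$. Also $\|\Delta\bv\|^2\le C(\|\bW\|^2+\|\bg\|^2)\le C\cE/\kappa$. Hence
\begin{equation}\label{E1}
\kappa\cE\le C\big(\|\bff\|^2+\|\nabla\bu\|^2\big).
\end{equation}

\noindent{\bf Step 2: the full gradient.} Assume $\kappa|s|\ge1$. Let $h=|s|^{-1/2}$ and $\rho=\min\{y,h\}$. Hardy's inequality gives $\|\bu/\rho\|\le C(\|\nabla\bu\|+|s|^{1/2}\|\bu\|)$. Testing the equation with $\bu$ and using (A2), we find
\[
|s|\|\bu\|^2+\|\nabla\bu\|^2\le C\big(\|\rho\bg\|\|\bu/\rho\|+\|\bff\|\|\bu\|\big),
\]
and so
\begin{equation}\label{E2}
\|\nabla\bu\|\le C\big(\|\rho\bg\|+h\|\bff\|\big).
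\end{equation}
By \eqref{cacc}, the field $\rho^2\Pi\bg$ lies in $\mathbf H^1_0$, and $\|\nabla(\rho^2\Pi\bg)\|\le C\|\rho\bg\|$. Integration by parts gives
\[
2\|\rho\Pi\bg\|^2=(\Delta\bv-\bW,\rho^2\Pi\bg)\le C\big(\|\nabla\bv\|+h\|\bW\|\big)\|\rho\bg\|.
\]
By \eqref{rellich} with $\varphi(y)=\rho^2$ and by \eqref{weighted}, $\|\rho\bg\|^2\le2\|\rho\Pi\bg\|^2+Ch^2\|\nabla\bv\|\|\Delta\bv\|$. Therefore
\[
\|\rho\bg\|^2\le C\big(\|\nabla\bv\|^2+h^2\|\bW\|^2+h^2\|\nabla\bv\|\|\Delta\bv\|\big)\le Ch^2\cE\big(1+(\kappa|s|)^{-1/2}\big).
\]
With \eqref{E2} this yields
\begin{equation}\label{E3}
\|\nabla\bu\|^2\le C\big(\cE+\|\bff\|^2\big)/|s|.
\end{equation}

\noindent{\bf Step 3: conclusion.} By \eqref{E1} and \eqref{E3}, there is a constant $\sigma_0\ge1$ such that $\kappa|s|\ge\sigma_0$ implies $\kappa\cE\le C\|\bff\|^2$. In that case $\kappa\|\bg\|\le C\|\bff\|$, and \eqref{res} follows from \eqref{heat} and \eqref{E3}.

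Since $\kappa|s|\ge c(1-|\zeta|)/\tau$, there are $\sigma_1$ and $\tau_1$ such that $\kappa|s|\ge\sigma_0$ whenever $\tau\le\tau_1$ and $|\zeta|\le e^{-\sigma_1\tau}$. For $\tau>\tau_1$ we have $|\gamma|\le C|\zeta|\le Ce^{-\sigma_1\tau_1}$. We increase $\sigma_1$, keeping $\tau_1$ fixed, until the term $\gamma\bg$ in \eqref{heat} can be absorbed on the left. Together with $\|\nabla\bu\|^2\le\|\bu\|\|\Delta\bu\|$, this gives \eqref{res} for $\tau>\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
{\bf Step 1: kernel bounds.} Write
\[
\cK(\zeta)=(\beta\cA)^{-1}=\sum_{n\ge0}\cK_n\zeta^n,\qquad\cS(\zeta)=\frac{\cK(\zeta)}{1-\zeta}=\sum_{n\ge0}\cS_n\zeta^n,
\]
and let $\|\cdot\|_{0\to j}$ be the operator norm from $\bL$ to $\mathbf H^j$. We bound the coefficients by differentiating once, a standard device for operators with a Ritt type resolvent condition; cf.\ \cite{EFR02}. For $|\zeta|\le e^{-\sigma_1\tau}$, Lemma \ref{lem:res} gives
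\[
\|\cS\|_{0\to2}\le C/m,\qquad\|\cK\|_{0\to1}\le C(\tau/m)^{1/2},\qquad\|(\beta\cA)'\cK\|_{0\to0}\le C/m .
\]
The last bound uses $(\beta\cA)'=\alpha'/\tau-\beta'\Delta+\mu'B$. Since $\cK'=-\cK(\beta\cA)'\cK$, it follows that
\[
\|\cS'\|_{0\to2}\le Cm^{-2},\qquad\|\cK'\|_{0\to1}\le C\tau^{1/2}m^{-3/2}.
\]
For $n\ge1$ take $r=e^{-\sigma_1\tau-1/n}$. For $l=2$ and $l=\frac32$ we have
\[
\int_0^{2\pi}m(re^{i\theta})^{-l}\,d\theta\le C(1-r)^{1-l}\le Cn^{l-1}.
\]
Cauchy's formula on $|\zeta|=r$ for the coefficients $n\cS_n$ and $n\cK_n$ of $\cS'$ and $\cK'$ now gives
\begin{equation}\label{kernel}
\|\cS_n\|_{0\to2}\le Ce^{\sigma_1t^n},\qquad\|\cK_n\|_{0\to1}\le Ce^{\sigma_1t^n}\Big(\frac\tau{n+1}\Big)^{1/2}.
\end{equation}
For $n=0$ these bounds are \eqref{res} at $\zeta=0$.

\noindent{\bf Step 2: proof of \eqref{st1} and \eqref{st2}.} If the starting values vanish, then
\[
\bu^M=\sum_{n=k}^M\cS_{M-n}(\bF^n-\bF^{n-1}),\qquad\bu^M-\bu^{M-1}=\sum_{n=k}^M\cK_{M-n}(\bF^n-\bF^{n-1}),
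\]
and both estimates follow from \eqref{kernel}.

In general, define $\bz$ by $\bz^j=\bu^j$ for $j<k$ and $\alpha\bz^n=0$ for $n\ge k$. By (A1), the Taylor coefficients of $(1-\zeta)/\alpha(\zeta)$ decay geometrically. Hence $[\bz]_{2,M}\le C\max_{j<k}\|\bu^j\|_2$ for all $M$. The sequence $\bu-\bz$ has zero starting values and solves \eqref{stokes} with right side $\bF^n+\beta\Delta\bz^n-\mu B\bz^n$. This proves \eqref{st1} and \eqref{st2} with $\sigma=\sigma_1+1$.

\noindent{\bf Step 3: proof of \eqref{st3}.} Now $\kappa\ge c$. First let the starting values vanish, and set $\bF^n=0$ for $n>M$. By \eqref{res} and Parseval's identity on $|\zeta|=e^{-\sigma_1\tau}$,
\[
\sum_{n=1}^M\big(\tau^{-2}\|\bu^n-\bu^{n-1}\|^2+\|\bu^n\|_2^2\big)\le Ce^{2\sigma_1t^M}\sum_{n=k}^M\|\bF^n\|^2 .
\]
Since $\|\nabla\bu^M\|^2\le2\sum_{n=1}^M\|\bu^n-\bu^{n-1}\|\|\Delta\bu^n\|$, this gives \eqref{st3}.

For general starting values we construct $\bz$ with $\bz^j=\bu^j$, $j<k$, in an eigenbasis of the Dirichlet Laplacian. Consider an eigenfunction with eigenvalue $\lambda$, and let $z^0,\dots,z^{k-1}$ be the corresponding coefficients of the starting values. If $\lambda\tau>1$, set $z^n=0$ for $n\ge k$. If $\lambda\tau\le1$, set $z^n=e^{-\lambda t^n}b^n$, where $b^j=e^{\lambda t^j}z^j$ for $j<k$ and $\alpha b^n=0$ for $n\ge k$. In the latter case $|b^n|\le C\max_{j<k}|z^j|$ by (A1), and for $n\ge k$
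\[
|\tau^{-1}\alpha z^n|=\tau^{-1}e^{-\lambda t^n}\Big|\sum_j\alpha_j(e^{\lambda j\tau}-1)b^{n-j}\Big|\le C\lambda e^{-\lambda t^n}\max_{j<k}|z^j|.
\]
In both cases
\[
\lambda\sup_n|z^n|^2+\tau\sum_{n\ge0}\lambda^2|z^n|^2+\tau\sum_{n\ge k}|\tau^{-1}\alpha z^n|^2\le C(\lambda+\tau\lambda^2)\sum_{j<k}|z^j|^2 .
\]
Sum over the eigenfunctions, and apply the case of zero starting values to $\bu-\bz$.
\end{proof}

\subsection{The order barrier for the classical scheme}
\begin{theorem}\label{thm:sharp}
Let $a=0$.
\begin{itemize}
\item[(i)] Let $k\ge4$, so that $r_k=\big(2\sin\frac\pi{2k}\big)^{-1}>1.3$. For every $\tau>0$ and $0<r<r_k$, there is a solution of \eqref{stokes} with $\bF=0$ and $\sup_nr^{-n}\|\bu^n\|=\infty$.
\item[(ii)] For $k=3$, estimate \eqref{st3} does not hold with $C$ and $\sigma$ independent of $\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\Delta^{-1}:\bL\to\bX$ be the Dirichlet inverse, and let $\cT=B\Delta^{-1}:\bL\to\cG$. We claim that $\cT-\frac12I$ is compact on $\cG$. (This is akin to the clustering of the Cosserat spectrum \cite{Mik73}.) For $\bg,\bg'\in\cG$, \eqref{tan} gives
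\[
(\cT\bg,\bg')=(\Pi\bg,\bg')+([\Delta,\Pi]\Delta^{-1}\bg,\bg'),
\]
and $[\Delta,\Pi]\Delta^{-1}$ is compact. We have $|(\Pi\bg,\bg)-\|\Pi\bg\|^2|\le C\|y^{1/2}\bg\|^2$. So \eqref{rellich} and polarization give
\[
\big|(\Pi\bg,\bg')-\tfrac12(\bg,\bg')\big|\le C\|y^{1/2}\bg\|\|y^{1/2}\bg'\|.
\]
The map $\bg\mapsto y^{1/2}\bg$ is compact from $\cG$ to $\bL$, by the interior estimates for harmonic functions. This proves the claim. In particular $\cT^2-\frac12\cT$ is compact on $\bL$.

Now $-\cA(\zeta)\Delta^{-1}=I-\gamma\cT-s\Delta^{-1}$. If $\gamma\ne2$, then $I+\frac{2\gamma}{2-\gamma}\cT$ inverts this operator modulo compact operators, so $\cA(\zeta)$ is Fredholm. At $\zeta_k=1-e^{i\pi/k}$ we have $\gamma=2$. So $\cA(\zeta_k)\Delta^{-1}$ is compact on the infinite-dimensional space $\cG$, and $\cA(\zeta_k)$ is not invertible. Note that $|\zeta_k|=1/r_k$.

(i) Here $\beta=1$, and $\cA$ is a polynomial in $\zeta$ with $\cA(0)$ invertible. By the analytic Fredholm theorem, $\cK=\cA^{-1}$ is meromorphic, with values in the bounded operators $\bL\to\bX$, outside the finite set $\{\gamma=2\}$.

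Suppose that every solution with $\bF=0$ satisfies $\|\bu^n\|=O(r^n)$. For $\bff\in\bL$, the sequence $(\cK_n\bff)$ preceded by $k-1$ zeros is such a solution. So $\sum\cK_n\bff\zeta^n$ converges in $\bL$ for $|\zeta|<1/r$. By analytic continuation it equals $\cK(\zeta)\bff$ at all points of this disc where $\cK$ is holomorphic. Choose $r'\in(|\zeta_k|,1/r)$ such that $\cK$ is holomorphic at every point of $|\zeta|=r'$. Cauchy's formula on this circle gives $\|\cK_n\|_{0\to2}\le C(r')^{-n}$. Then $\sum\cK_n\zeta_k^n$ converges in operator norm to an inverse of $\cA(\zeta_k)$, a contradiction.

(ii) Here $\zeta_3=e^{-i\pi/3}$. Let $(\bg_l)$ be a real orthonormal sequence in $\cG$, and put $\bv_l=\Delta^{-1}\bg_l$. Then $\|\Delta\bv_l\|=1$, $\|\bv_l\|_1\to0$ and $\|\cA(\zeta_3)\bv_l\|\to0$. The sequence $\bu^n=\cos(n\pi/3)\bv_l$ solves \eqref{stokes} with $\bF^n=\re(\zeta_3^{-n}\cA(\zeta_3)\bv_l)$. Letting $l\to\infty$ in \eqref{st3} would give $\sum_{n\le M}\cos^2(n\pi/3)\le Ce^{\sigma t^M}$. This fails for $\tau=1/M$ and large $M$.
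\end{proof}

\section{Error analysis}
We now return to \eqref{NS} and the scheme \eqref{s1}--\eqref{s4}. Set
\[
\be^n=\tu^n-\bu(t^n),\qquad\beps^n=\bu^n-\bu(t^n),\qquad e_p^n=p^n-p(t^n).
\]

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, and let $(\bu,p)$ solve \eqref{NS} on $[0,T]$. Consider the scheme \eqref{s1}--\eqref{s4}, with or without GSAV. In each of the following cases there are $\tau_0>0$ and $C$, independent of $\tau$, such that the scheme is well defined and the stated estimate holds for $\tau\le\tau_0$.
\begin{itemize}
\item[(a)] Let $(k,a)$ be admissible; for instance, $k\le3$ and $a=0$, or any $k$ and $a\ge a_k$. Assume
\[
\bu\in W^{k+2,1}(0,T;\bL)\cap W^{k+1,1}(0,T;\mathbf H^2),\qquad p\in W^{k+1,1}(0,T;H^1),
\]
and $\|\be^j\|_2\le C_0\tau^k$ for $j<k$. Then
\begin{equation}\label{errA}
\max_{n\le N}\big(\|\be^n\|_2+\|\beps^n\|_2+\|\nabla e_p^n\|\big)\le C\tau^k .
\end{equation}
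\item[(b)] Let $(k,a)$ be strictly admissible; for instance, $k\le2$ and $a=0$, or any $k$ and $a\ge a_k$. Assume only
\[
\bu\in H^{k+1}(0,T;\bL)\cap H^k(0,T;\mathbf H^2),\qquad p\in H^k(0,T;H^1),
\]
and $\|\be^j\|_1+\tau^{1/2}\|\be^j\|_2\le C_0\tau^k$ for $j<k$. Then
\begin{equation}\label{errB}
\max_{n\le N}\|\beps^n\|_1^2+\tau\sum_{n=0}^N\big(\|\beps^n\|_2^2+\|\nabla e_p^n\|^2\big)\le C\tau^{2k}.
\end{equation}
\end{itemize}
\end{theorem}

The assumptions on the starting values hold, for example, if these are the values of the Taylor polynomial of $\bu$ of degree $k-1$ at $t=0$.

\begin{proof}
The regularity in (a) implies that in (b). In both cases $\bff\in C([0,T];\bL)$ by \eqref{NS}.

\noindent{\bf Step 1: the error equation.} Put $\boldsymbol\psi=\nabla p+\cN(\bu)$. For $t\ge t^k$ define
\[
\br(t)=\sum_{j=0}^k\Big(\frac{\alpha_j}\tau\bu(t-j\tau)-\beta_j\partial_t\bu(t-j\tau)-(-1)^j\binom kj\boldsymbol\psi(t-j\tau)\Big).
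\]
Let $\br^n=\br(t^n)$ for $n\ge k$, and $\br^n=0$ for $n<k$. By \eqref{order} and Taylor's formula,
\[
\|\br(t)\|\le C\tau^{k-1}\int_{t-k\tau}^t\big(\|\partial_t^{k+1}\bu\|+\|\partial_t^k\boldsymbol\psi\|\big).
\]
In case (a), $\br'(t)$ obeys the same bound with one more time derivative. By \eqref{prod}, $\boldsymbol\psi$ has the same time regularity in $\bL$ as $\nabla p$. Hence
\begin{equation}\label{trunc}
[\br]_{0,N}\le C\tau^k\ \text{ in case (a)},\qquad\tau\sum_{n=k}^N\|\br^n\|^2\le C\tau^{2k}\ \text{ in case (b)}.
\end{equation}

The exact pressure satisfies $\nabla p=Q(\bff-\cN(\bu))+\nu B\bu$, and \eqref{s4} says that $\nabla p^n=Q(\bff^n-\cN(\bu^n))+\nu B\tu^n$. Let
\[
\bG^n=\cN(\bu^n)-\cN(\bu(t^n))=(\bu(t^n)\cdot\nabla)\beps^n+(\beps^n\cdot\nabla)\bu(t^n)+(\beps^n\cdot\nabla)\beps^n .
\]
Then
\begin{equation}\label{ep}
\nabla e_p^n=\nu B\be^n-Q\bG^n,\qquad\beps^n=\eta^n\be^n-(1-\eta^n)\bu(t^n).
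\end{equation}
Moreover, $\be^n$ solves \eqref{stokes} with
\begin{equation}\label{F}
\bF^n=-\br^n-\mu P\bG^n,\qquad n\ge k .
\end{equation}
Since $\mu_0=0$, $\bF^n$ involves the numerical solution only up to level $n-1$.

We argue by induction on $M\ge k$. The hypothesis is that the scheme is defined up to level $M-1$, and that
\begin{equation}\label{IH}
\max_{n<M}\|\be^n\|_2+[\be]_{1,M-1}\le\tau^{k-1/3}\ \text{ in case (a)},\qquad\max_{n<M}\|\be^n\|_1\le\tau^{k-1/3}\ \text{ in case (b)}.
\end{equation}
This holds for $M=k$ when $\tau$ is small. No constant below depends on $M$.

\noindent{\bf Step 2: the auxiliary variable.} We show that, for small $\tau$, \eqref{IH} implies
\begin{equation}\label{eta}
\max_{n<M}|1-\eta^n|\le\tau^k,\qquad\text{and in case (a) also}\quad[1-\eta]_{M-1}\le\tau^k .
\end{equation}
Without GSAV there is nothing to prove. Otherwise, let $D(t)=-\frac d{dt}\log H(\bu(t))$. Then $D\in W^{1,1}(0,T)$, and the energy equality gives
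\[
D(t)=\big(\nu\|\nabla\bu\|^2-(\bff,\bu)\big)/H(\bu).
\]
As long as $\|\be^n\|_1\le1$, we have $|D^n-D(t^n)|\le C\|\be^n\|_1$. So for small $\tau$ we have $1+\tau D^n\ge\frac12$, and $R^n=R^{n-1}/(1+\tau D^n)$ is well defined and positive.

Put $L^n=\log H(\tu^n)-\log H(\bu(t^n))$. For $k\le n<M$,
\[
(\log\xi^n+L^n)-(\log\xi^{n-1}+L^{n-1})=\int_{t^{n-1}}^{t^n}D\,dt-\log(1+\tau D^n).
\]
The absolute values of the right sides sum to at most $C(\tau+\max_{n<M}\|\be^n\|_1)$. The first two derivatives of $\log H$ are bounded on $\bL$, so
\[
|L^n|\le C\|\be^n\|,\qquad|L^n-L^{n-1}|\le C\big(\|\be^n-\be^{n-1}\|+\tau\|\be^{n-1}\|\big).
\]
As $\xi^j=1$ for $j<k$, we obtain
\[
\max_{n<M}|1-\xi^n|\le C\big(\tau+\max_{n<M}\|\be^n\|_1\big),\qquad[1-\xi]_{M-1}\le C\big(\tau+[\be]_{1,M-1}\big).
\]
Since $1-\eta^n=(1-\xi^n)^{k+1}$, the quantities in \eqref{eta} are at most $C(\tau+\tau^{k-1/3})^{k+1}=o(\tau^k)$. This proves \eqref{eta}.

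\noindent{\bf Step 3: case (a).} Let $V_n=[\be]_{1,n}$. For $n<M$, \eqref{ep}, \eqref{IH} and \eqref{eta} give $\|\beps^n\|_2\le C$ and $[\beps]_{1,n}\le C(V_n+\tau^k)$. Apply \eqref{prod} to $\bG^n-\bG^{n-1}$, placing the increments of $\beps$ in $\mathbf H^1$ and those of the exact velocity in $\mathbf H^2$. This gives $[\bG]_{0,n}\le C[\beps]_{1,n}$. By \eqref{trunc} and \eqref{F},
\begin{equation}\label{Fvar}
[\bF]_{0,n}\le C(\tau^k+V_{n-1}),\qquad k\le n\le M .
\end{equation}
Then \eqref{st2} yields
\[
V_n\le C\tau^k+C\sum_{j=k}^n\Big(\frac\tau{n-j+1}\Big)^{1/2}V_{j-1},\qquad n\le M .
\]
Multiply by $e^{-\lambda t^n}$, and use $\sum_{l\ge1}(\tau/l)^{1/2}e^{-\lambda l\tau}\le(\pi/\lambda)^{1/2}$. For a fixed large $\lambda$ the sum can be absorbed in $\max_{n\le M}e^{-\lambda t^n}V_n$. So $V_M\le C\tau^k$. By \eqref{st1} and \eqref{Fvar}, $\|\be^n\|_2\le C\tau^k$ for $n\le M$.

For small $\tau$ these bounds give \eqref{IH} with $M+1$ in place of $M$, and $R^M$ is well defined by Step 2. Thus \eqref{IH} and \eqref{eta} hold with $M=N+1$. Now \eqref{errA} follows from \eqref{ep} and \eqref{prod}.

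\noindent{\bf Step 4: case (b).} For $n<M$, \eqref{prod}, \eqref{ep}, \eqref{IH} and \eqref{eta} give
\begin{equation}\label{Gb}
\|\bG^n\|\le C\|\beps^n\|_1(1+\|\beps^n\|_2)\le C\big(\tau^k+\|\be^n\|_1+\tau^{2/3}\|\be^n\|_2\big).
\end{equation}
By \eqref{st3}, \eqref{trunc} and \eqref{F}, for $n\le M$,
\[
\|\be^n\|_1^2+\tau\sum_{j\le n}\|\be^j\|_2^2\le C\tau^{2k}+C\tau\sum_{j<n}\big(\|\be^j\|_1^2+\tau^{4/3}\|\be^j\|_2^2\big).
\]
For small $\tau$ the last term is absorbed on the left. The discrete Gronwall lemma then bounds the left side by $C\tau^{2k}$. This closes the induction as in Step 3. Finally, \eqref{errB} follows from \eqref{ep}, \eqref{eta} and \eqref{Gb}.
\end{proof}

\section{Concluding remarks}
On $C^3$ domains, the classical consistent splitting scheme is stable exactly for the orders one, two and three, and damping gives stable schemes of every order. All of these converge at the optimal rate for the Navier-Stokes equations, in two and three dimensions, for as long as the exact solution has the required regularity. The number $2$ in the stability condition is the reciprocal of the nonzero point $\frac12$ of the essential spectrum of $B\Delta^{-1}$. The BDF3 scheme is the borderline case, in which $2-\gamma$ vanishes on the unit circle.

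Several questions are not settled here. Our analysis is discrete in time only and uses the smoothness of $\Gamma$. In particular, it makes no claim about BDF3 on domains with corners or after discretization in space, so it does not conflict with the fully discrete instabilities reported in \cite{HS26}. The threshold $a_k$ comes from a compactness argument and is not explicit, although (A1) and (A2) are scalar conditions that can be checked for a given pair $(k,a)$. Finally, the constants depend on $\nu$ and $T$, and the regularity assumed up to $t=0$ requires the usual compatibility conditions on the data.

\end{document}
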